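\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\Jf}{J^\flat}
\newcommand{\Js}{J^\sharp}
\DeclareMathOperator{\Tait}{Tait}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[The state space of the dodecahedron is not free]{The unoriented $SL(3)$ foam state space of the dodecahedron is not free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Khovanov-Robert state space of the dodecahedral graph. It is not a free module, and the combinatorial Kronheimer-Mrowka homology $\Jf$ of this graph has dimension $58$, although the graph has $60$ Tait colorings.
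\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In~\cite{KM1} Kronheimer and Mrowka used gauge theory to attach an $\bF_2$-vector space $\Js(\Gamma)$ to an unoriented trivalent graph $\Gamma$, as part of an approach to the four color theorem. They also proposed a combinatorial counterpart $\Jf(\Gamma)$, modeled on the $sl_3$ foams of~\cite{Kh}. Khovanov and Robert~\cite{KR1} showed that $\Jf$ is well defined for planar graphs and lifted it to a graded module $\brak{\Gamma}$ over $R=\bF_2[E_1,E_2,E_3]$, the \emph{state space}. When $\Gamma$ can be simplified completely by removing faces with at most four sides, $\brak{\Gamma}$ is free and $\dim\Jf(\Gamma)$ is the number of Tait colorings of $\Gamma$. Whether these two statements hold for all planar graphs was not known, even for the dodecahedron $D$, the smallest graph without such a face. It has $60$ Tait colorings. Boozer~\cite{B1} showed with a computer that $58\leq\dim\Jf(D)\leq 60$, and his data pointed to $58$. He later proved that $\Jf$ and $\Js$ differ as functors~\cite{B2}. In~\cite{KR2} Khovanov and Robert obtained a free module of rank $60$ for $D$ by admitting new singularities in their foams, and recorded the same statement for the original theory as an open problem.

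In this paper we compute $\brak{D}$ by hand and find that both statements are false. The module $\brak{D}$ is the direct sum of a free module of rank $59$ and the ideal $(E_2+E_1^2,\,E_3+E_1^3)$, and $\dim\Jf(D)=58$. It follows that $\Jf(D)$ and $\Js(D)$ are not isomorphic even as vector spaces, and that the functor $\brak{\,\cdot\,}$ is not monoidal. We also show that $m$ disjoint dodecahedra have $\dim\Jf=58^m$. So $\dim\Jf$ is not bounded below by any fixed positive multiple of the number of Tait colorings.

The hard part is the upper bound. A computer can list some of the foams bounding $D$, but there are infinitely many, and the known ways of simplifying a foam destroy its embedding. We get around this by giving up the embedding, which leads to objects resembling those that Mackaay and Vaz~\cite{MV} introduced for another purpose. To compare foams with matrix factorizations, they join the vertices of an oriented web in pairs by virtual edges, which are free to cross everything, and call the result a complete identification. We read virtual edges as the seams of a foam that need not be embedded. Without orientations, vertices must also be allowed to meet in fours. With this change, every foam reduces to one of finitely many complete identifications. As in~\cite{MV}, an Euler characteristic count then locates a place where the web can be simplified. For $D$ this leads to a parity constraint satisfied by all foams.

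Section~\ref{sec:foam} recalls the construction of~\cite{KR1}. Section~\ref{sec:ident} carries out the reduction to complete identifications, which applies to arbitrary webs. In Section~\ref{sec:dodec} we prove the parity constraint and build the one foam needed for the lower bound. The state space of $D$ is computed in Section~\ref{sec:state}, and Section~\ref{sec:union} deals with disjoint unions.

\section{Unoriented foams revisited}\label{sec:foam}

The definitions below come from~\cite{KR1}. We arrange them so that a foam with boundary is evaluated to a vector. Let $\bF=\bF_2$ and $S=\bF[X_1,X_2,X_3]$ with $\deg X_i=2$. Let $R=\bF[E_1,E_2,E_3]$ be the subring of symmetric polynomials, where the $E_i$ are the elementary ones, and let $R_+=(E_1,E_2,E_3)$. The letters $i,j,l$ stand for the colors $1,2,3$ in some order.

A \emph{web} is a finite trivalent graph in the plane, possibly with circle components. A \emph{Tait coloring} of a trivalent graph $\Gamma$ assigns a color to each edge so that all three colors occur at every vertex. We write $\Tait(\Gamma)$ for the set of these. In a Tait coloring $t$ the edges colored $i$ or $j$ form disjoint cycles, the \emph{$ij$-cycles}. Their number is $n_{ij}(t)$, and $n(t)=\sum_{i<j}n_{ij}(t)$. To \emph{switch} an $ij$-cycle is to exchange $i$ and $j$ along it.

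A \emph{pre-foam} with boundary $\Gamma$ is a compact $2$-dimensional polyhedron $F$ that contains $\Gamma$ with a collar $\Gamma\times[0,1)$. Away from $\Gamma$ it looks locally like a disc, a tripod times an interval, or the cone on the $1$-skeleton of a tetrahedron. The points of the last two kinds, together with the vertices of $\Gamma$, form the \emph{seam graph} $s(F)$. Its edges and circles are the \emph{seams}, and its $4$-valent vertices are the \emph{tetrahedral points}. The components of $F\setminus s(F)$ are the \emph{facets}, and they may carry dots. A \emph{foam} with boundary a web $\Gamma$ is a pre-foam with a proper PL embedding in the half-space $\bR^2\times(-\infty,0]$. We may equally draw webs on the sphere and foams in the ball.

A \emph{coloring} $\kappa$ of $F$ assigns colors to the facets so that the three sheets along each seam have different colors. It restricts to a Tait coloring of $\Gamma$. The closure $F_{ij}(\kappa)$ of the facets colored $i$ or $j$ is a compact surface. It contains $s(F)$, and its boundary consists of the $ij$-cycles. Each facet lies in two of these three surfaces, so
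\begin{equation}\label{eq:omega}
\sum_{i<j}\chi(F_{ij}(\kappa))=2\chi(F)+\chi(s(F))=:\omega(F)
\end{equation}
does not depend on $\kappa$. The \emph{degree} of $F$ is twice the number of dots minus $\omega(F)$.

A coloring is \emph{admissible} if its three surfaces are orientable. We call a pre-foam \emph{orientable} if all its colorings are admissible. Every foam is orientable, since a compact surface properly embedded in a half-space is two-sided. For a pre-foam $F$ and $t\in\Tait(\Gamma)$ put
$$
v_t(F)=\sum_{\kappa}\ \prod_{f}X_{\kappa(f)}^{d(f)}\ \prod_{i<j}(X_i+X_j)^{\left(n_{ij}(t)-\chi(F_{ij}(\kappa))\right)/2}.
$$
Here $\kappa$ runs over the admissible colorings extending $t$, the index $f$ runs over the facets, and $d(f)$ is the number of dots on $f$. The exponents are integers. The vector $v(F)=(v_t(F))_t$ is equivariant under permutations of the colors. We say that a vector has degree $d$ if its entry at each $t$ has degree $d+n(t)$. Then $v(F)$ has the degree of $F$.

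Let $M(\Gamma)$ be the $R$-span of the vectors $v(F)$, where $F$ runs over the foams with boundary $\Gamma$. Adding a dot next to an edge $e$ of $\Gamma$ acts on vectors by
$$(x_eu)_t=X_{t(e)}u_t,$$
so the operators $x_e$ preserve $M(\Gamma)$. Define
\begin{equation}\label{eq:pairing}
(u,u')=\sum_{t\in\Tait(\Gamma)}\frac{u_tu'_t}{\prod_{i<j}(X_i+X_j)^{n_{ij}(t)}}.
\end{equation}
For a closed foam, $v(F)$ is the Khovanov-Robert evaluation, which lies in $R$. Euler characteristics add when surfaces are glued along circles. Hence $(v(F),v(G))$ is the evaluation of $F$ glued to the mirror image of $G$. The spaces defined in~\cite{KR1} by the universal construction are therefore
\begin{align*}
\brak{\Gamma}&=M(\Gamma)\,/\,\{u:(u,M(\Gamma))=0\},\\
\Jf(\Gamma)&=M(\Gamma)\,/\,\{u:(u,M(\Gamma))\subseteq R_+\}.
\end{align*}

\section{Complete identifications of unoriented webs}\label{sec:ident}

In this section $\Gamma$ is a finite trivalent graph without circles or loops. It need not be planar.

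\subsection{Reduction of foams}
The next definition takes its name from the complete identifications of~\cite[Section 4]{MV}.

\begin{defn}
A \emph{complete identification} $\zeta$ of $\Gamma$ is a partition of the vertices into \emph{blocks} of size two or four, together with a pairing of the half-edges in each block, as follows.
\begin{itemize}
\item In a block of size two, the three half-edges at one vertex are paired with the three at the other.
\item In a block of size four, the twelve half-edges form six pairs, one for every two vertices of the block.
\end{itemize}
The pairs link the edges of $\Gamma$ into closed chains, called \emph{circuits}. The \emph{length} of a circuit is its number of edges. A Tait coloring is \emph{compatible} with $\zeta$ if it is constant on each circuit.
\end{defn}

From $\zeta$ we build a pre-foam $F_\zeta$ with boundary $\Gamma$. Join the vertices of each block of size two by an arc, the virtual edge. Join the vertices of each block of size four to a new point, forming a star. Then attach a disc along each circuit, passing from a half-edge to its partner through the arc or star. A Tait coloring $t$ extends to $F_\zeta$ exactly when it is compatible with $\zeta$, and the extension is unique. We write $F_{ij}(t)$ for its surfaces, and $\omega(\zeta)=\omega(F_\zeta)$.

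\begin{prop}\label{prop:reduce}
Let $F$ be an orientable pre-foam with boundary $\Gamma$. Then $v(F)=f\cdot v(F_\zeta)$ for some complete identification $\zeta$ and some polynomial $f$ in the operators $x_e$ with coefficients in $R$.
\end{prop}

The proof rests on two local moves. Both belong to the procedure for evaluating closed foams in~\cite{KM1} and are studied in~\cite{KR1}. We verify them in the form that we need.

\begin{lem}\label{lem:cancel}
Let $F$ be an orientable pre-foam that has a coloring, and suppose that both ends of some seam are tetrahedral points. Then there is an orientable pre-foam $F'$ that has a coloring, has two fewer tetrahedral points, and satisfies $v(F')=v(F)$.
\end{lem}

\begin{proof}
We first show that the ends are different points. Suppose both are at $p$, and fix a coloring. One of the six sheets at $p$ is bounded by the two ends of the seam. Let $l$ be its color. The four sheets colored $i$ or $j$ form a disc around $p$ in which the colors alternate and the two ends are opposite rays. So the colors $i$ and $j$ change sides as the loop passes through $p$, and nowhere else. The loop is then one-sided in $F_{ij}$, which contradicts orientability.

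Let $p\neq p'$ be the ends. A small regular neighborhood of the closed seam is bounded by a triangular prism, with triangles $p_1p_2p_3$ and $p'_1p'_2p'_3$ and three edges $p_hp'_h$. Move the dots out of this neighborhood and replace it by the following piece, which has the same boundary. It has three seams $\gamma_h$, running from $p_h$ to $p'_h$. A bigon lies between $\gamma_h$ and the edge $p_hp'_h$. For $g<h$, a square is bounded by $\gamma_g$, $\gamma_h$, $p_gp_h$ and $p'_gp'_h$. Call the result $F'$.

The prism has six Tait colorings, and each extends uniquely over either piece. In the old piece each bicolored surface is a neighborhood of an arc. In the new piece it is a chain of a bigon, two squares and a bigon. Both are discs, with the same boundary. Hence the colorings of $F$ and $F'$ correspond, and corresponding surfaces are homeomorphic.
\end{proof}

\begin{lem}\label{lem:neck}
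Let $F$ be an orientable pre-foam. Cut it along disjoint two-sided circles in the interiors of facets, and cap off with discs to get $F'$. For every circle, decorate its two discs with the linear combination of dots
$$\delta(Y,Y')=Y^2+YY'+Y'^2+E_1(Y+Y')+E_2,$$
where $Y$ and $Y'$ denote a dot on the first and on the second disc. The resulting $R$-linear combination of pre-foams has vector $v(F)$.
\end{lem}

\begin{proof}
The polynomial $\delta$ is the difference quotient of $\prod_i(Y+X_i)$. So $\delta(X_i,X_j)=0$ and $\delta(X_i,X_i)=(X_i+X_j)(X_i+X_l)$. A coloring of $F'$ can therefore contribute only if the two discs of every circle have the same color. Such colorings are the colorings of $F$, and they are admissible for both $F$ and $F'$. A cut of color $i$ raises $\chi(F_{ij})$ and $\chi(F_{il})$ by $2$, which cancels the factor $\delta(X_i,X_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
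If $F$ has no coloring, take $f=0$. Otherwise apply Lemma~\ref{lem:cancel} as often as possible. Each component of the seam graph is then a circle, an arc with both ends on $\Gamma$, or a star with all four ends on $\Gamma$. The arcs and stars, with the sheets along them, define a complete identification $\zeta$.

Apply Lemma~\ref{lem:neck} to the circles that form the frontier of a regular neighborhood of $\Gamma\cup s(F)$. The three sheets around a circular seam have different colors, so they are not permuted along it. Thus $F'$ is the disjoint union of $F_\zeta$, some theta-foams and some closed surfaces, all with dots. Put
\begin{equation}\label{eq:theta}
\Delta=\prod_{i<j}(X_i+X_j),\qquad \theta(g)=\Delta^{-1}\sum_{\sigma\in S_3}\sigma(g)\quad\text{for }g\in S.
\end{equation}
In characteristic two this sum is an antisymmetrization, so $\theta(g)\in R$. A dotted theta-foam evaluates to $\theta$ of a monomial. A connected orientable surface of genus $g$ with $d$ dots evaluates to $\sum_iX_i^d\,\delta(X_i,X_i)^{g-1}$, which lies in $R$. (For $g=0$ it is the complete symmetric polynomial $h_{d-2}$.) A non-orientable surface evaluates to zero. Finally, every facet of $F_\zeta$ contains an edge $e$ of $\Gamma$, and a dot on that facet acts as $x_e$.
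\end{proof}

\subsection{Switches and zippers}
Every component of $F_{ij}(t)$ contains an edge of $\Gamma$, so it has non-empty boundary. Hence, for $t$ compatible with $\zeta$,
\begin{equation}\label{eq:bound}
\chi(F_{ij}(t))\leq n_{ij}(t)\qquad\text{and}\qquad\omega(\zeta)\leq n(t).
\end{equation}
The first inequality is an equality exactly when all components are discs. In particular $v(F_\zeta)$ has entries in $S$.

\begin{lem}\label{lem:switch}
Let $t$ be compatible with $\zeta$, with $n_{ij}(t)=2$, and let $t'$ be obtained by switching one $ij$-cycle.
\begin{enumerate}
\item If $F_{ij}(t)$ is connected, then $\chi(F_{ij}(t))\leq 0$.
\item If $F_{ij}(t)$ is disconnected, then $t'$ is compatible with $\zeta$.
\item If $t'$ is compatible with $\zeta$, then $F_{ij}(t')=F_{ij}(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds for any connected surface with two boundary circles. In (2) there is one component for each cycle, and we exchange $i$ and $j$ on the facets of one of them. In (3) the same circuits have color $l$ for $t$ and for $t'$.
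\end{proof}

A \emph{zipper} of $\zeta$ is an edge whose ends form a block of size two and whose two halves are paired with each other.

\begin{lem}\label{lem:zipper}
Suppose $\zeta$ has $k$ blocks of size four. Then
\begin{equation}\label{eq:count}
\sum_{\text{circuits }Z}\left(2-\operatorname{length}Z\right)=\omega(\zeta)+3k.
\end{equation}
If $\Gamma$ has no cycle of length less than five, then $\zeta$ has at least $\omega(\zeta)$ zippers.
\end{lem}

\begin{proof}
Let $\Gamma$ have $2w$ vertices and $3w$ edges, and let $m$ be the number of circuits. There are $w-k$ blocks, so $\chi(s(F_\zeta))=w-k$ and $\chi(F_\zeta)=w-k-3w+m$. By~\eqref{eq:omega} we get $\omega(\zeta)=2m-3w-3k$, which is~\eqref{eq:count}.

So at least $\omega(\zeta)+3k$ circuits have length one. Each of them is an edge with both ends in one block. If there are no short cycles, four vertices span at most three edges. Then at most $3k$ of these circuits lie in blocks of size four, and the others are zippers.
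\end{proof}

\section{A parity constraint for the dodecahedron}\label{sec:dodec}

\subsection{Tait colorings}
Name the vertices of $D$ by $a_h,b_h,c_h,d_h$ with $h\in\bZ/5\bZ$, so that the $a_h$ form the inner pentagon and the $d_h$ the outer one. The table lists the edges and two Tait colorings $t_0$ and $t_1$. Each entry gives the colors for $h=0,\ldots,4$.
$$
\begin{array}{c|c|c}
\text{edge} & t_0 & t_1\\ \hline
a_ha_{h+1} & 1\ 2\ 3\ 1\ 2 & 1\ 2\ 3\ 1\ 2\\
a_hb_h     & 3\ 3\ 1\ 2\ 3 & 3\ 3\ 1\ 2\ 3\\
b_hc_h     & 1\ 1\ 3\ 3\ 1 & 1\ 1\ 2\ 1\ 1\\
c_hb_{h+1} & 2\ 2\ 1\ 2\ 2 & 2\ 3\ 3\ 2\ 2\\
c_hd_h     & 3\ 3\ 2\ 1\ 3 & 3\ 2\ 1\ 3\ 3\\
d_hd_{h+1} & 2\ 1\ 3\ 2\ 1 & 1\ 3\ 2\ 1\ 2
\end{array}
$$
A \emph{class} is an orbit of Tait colorings under permutations of the colors. By a \emph{rotation} we mean a shift of the index $h$. On each face of $D$ a Tait coloring uses one color exactly once, and we call the edge with that color the \emph{single edge} of the face. The first two parts of the next lemma are classical.

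\begin{lem}\label{lem:colorings}
\begin{enumerate}
\item There are ten classes, represented by the rotations of $t_0$ and $t_1$. The symmetries of $D$ permute them transitively.
\item Every Tait coloring of $D$ has $n_{12}=n_{13}=n_{23}=1$.
\item Any two distinct edges have different colors in some Tait coloring.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A unique rotation and permutation of the colors brings the inner pentagon to the first row of the table, and the second row follows. The path $c_3b_4c_4b_0c_0b_1c_1$ then avoids color $3$, so $c_4d_4$ and $c_0d_0$ have color $3$. As in the second row, the five edges leaving any pentagon show one color three times in succession and each other color once. So exactly one of $c_1d_1$ and $c_3d_3$ has color $3$.

In the first case $c_1b_2$, $b_2c_2$, $c_2b_3$, $b_3c_3$ are forced, in this order, to have colors $2,3,1,3$. The remaining colors follow and give $t_0$. The reflection that preserves the inner pentagon and fixes $a_0$, combined with the exchange of colors $1$ and $2$, interchanges the two cases. It takes $t_0$ to $t_1$.

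(2) By (1) it is enough to check $t_0$. Its $12$-, $13$- and $23$-cycles are
\begin{gather*}
a_0a_1a_2b_2c_1b_1c_0b_0c_4b_4c_3d_3d_4d_0d_1d_2c_2b_3a_3a_4,\\
a_0a_1b_1c_1d_1d_2d_3c_3b_3c_2b_2a_2a_3a_4b_4c_4d_4d_0c_0b_0,\\
a_0a_4b_4c_3b_3a_3a_2a_1b_1c_0d_0d_1c_1b_2c_2d_2d_3d_4c_4b_0.
\end{gather*}

(3) By symmetry let one edge be $a_0a_1$. In the column of $t_0$, the first row differs from its own non-trivial cyclic shifts and from every cyclic shift of another row. So some rotation of $t_0$ separates the two edges.
\end{proof}

To \emph{unzip} an edge of a web, delete it with its ends and splice the two neighboring edges on each side of it. Let $D'$ be $D$ unzipped at $a_4a_0$. Its new edges are $\alpha=a_3a_1$ and $\beta=b_4b_0$. The Tait colorings of $D'$ in which $\alpha$ and $\beta$ differ correspond to the Tait colorings of $D$ with $t(a_3a_4)=t(a_0a_1)$. This condition says that the single edge of the inner face is $a_1a_2$ or $a_2a_3$. It therefore holds for exactly four classes.

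We define two more Tait colorings $s_1,s_2$ of $D'$. Both give color $1$ to
$$\alpha,\ \beta,\ a_2b_2,\ b_1c_1,\ b_3c_2,\ c_0d_0,\ c_3d_3,\ c_4d_4,\ d_1d_2.$$
The other edges form the two cycles
$$a_1a_2a_3b_3c_3b_4c_4b_0c_0b_1\qquad\text{and}\qquad c_1b_2c_2d_2d_3d_4d_0d_1,$$
which we color alternately with $2$ and $3$. In both colorings $a_1a_2$ gets color $2$. The edge $c_1b_2$ gets color $2$ in $s_1$ and color $3$ in $s_2$. So $s_1$ and $s_2$ differ by the switch of one $23$-cycle. Their remaining bicolored cycles are as follows.
$$
\begin{array}{c|l|l}
 & \text{through }\alpha & \text{through }\beta\\ \hline
s_1,\ 12 & a_3a_1a_2b_2c_1b_1c_0d_0d_1d_2c_2b_3 & b_4b_0c_4d_4d_3c_3\\
s_1,\ 13 & a_3a_1b_1c_1d_1d_2d_3c_3b_3c_2b_2a_2 & b_4b_0c_0d_0d_4c_4\\
s_2,\ 12 & a_3a_1a_2b_2c_2b_3 & b_4b_0c_4d_4d_0c_0b_1c_1d_1d_2d_3c_3\\
s_2,\ 13 & a_3a_1b_1c_1b_2a_2 & b_4b_0c_0d_0d_1d_2c_2b_3c_3d_3d_4c_4
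\end{array}
$$
Thus $n_{ij}(s_g)=2$ for $g=1,2$ and all $i,j$. For $j=2,3$ let $s_g^j$ be obtained from $s_g$ by switching the $1j$-cycle through $\beta$.

\begin{lem}\label{lem:four}
The colorings $s_g^j$ represent the four classes of Tait colorings of $D'$ in which $\alpha$ and $\beta$ differ.
\end{lem}

\begin{proof}
In $s_g^j$ the edges $\alpha$ and $\beta$ have colors $1$ and $j$. So $s_g^j$ determines $j$, and switching back determines $g$. The four colorings are thus distinct. They agree on the three edges at $a_1$, so they lie in distinct classes.
\end{proof}

\subsection{Identifications of lowest degree}

\begin{prop}\label{prop:parity}
Let $\zeta$ be a complete identification of $D$ with $\omega(\zeta)=3$. Then the number of classes compatible with $\zeta$ is even.
\end{prop}

\begin{proof}
We may assume that this number is not zero. By Lemma~\ref{lem:zipper} there is a zipper $e$, and by symmetry we take $e=a_4a_0$. Delete $e$ with its ends, and splice the four neighboring edges in the way that $\zeta$ pairs them. This gives a trivalent graph $\Gamma'$, which is either $D'$ or the graph obtained by splicing crosswise. The other blocks of $\zeta$ form a complete identification $\zeta'$ of $\Gamma'$. We have lost one circuit and three edges, so $\omega(\zeta')=4$ by~\eqref{eq:count}. The colorings compatible with $\zeta$ correspond to the colorings compatible with $\zeta'$ in which the two spliced edges differ.

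Take such a coloring $t$, and let $l$ be the color of $e$. In passing from $D$ to $\Gamma'$, the $il$-cycle and the $jl$-cycle only get shorter. The $ij$-cycle and $e$ form a theta graph in the plane. So the $ij$-cycle breaks into two if $\Gamma'=D'$, and stays a single cycle under the crosswise splicing. In the second case $n(t)=3<\omega(\zeta')$, contrary to~\eqref{eq:bound}. Hence $\Gamma'=D'$ and $n(t)=4=\omega(\zeta')$, so all the inequalities in~\eqref{eq:bound} are equalities.

From now on compatibility and surfaces refer to $\zeta'$. By Lemma~\ref{lem:four} we have to show that $\nu_1+\nu_2$ is even, where $\nu_g$ is the number of $j\in\{2,3\}$ such that $s_g^j$ is compatible. The previous paragraph shows that
\begin{equation}\label{eq:leaf}
s_g^j\text{ compatible}\quad\Longrightarrow\quad\chi(F_{1j}(s_g^j))=2.
\end{equation}
We claim that
\begin{equation}\label{eq:odd}
\nu_g=1\quad\Longleftrightarrow\quad s_g\text{ is compatible and }\chi(F_{23}(s_g))=2.
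\end{equation}
If $\nu_g>0$, then $s_g$ is compatible by~\eqref{eq:leaf} and Lemma~\ref{lem:switch}. So assume that $s_g$ is compatible, and write $\chi_{ij}=\chi(F_{ij}(s_g))$. These three numbers are at most $2$ and add up to $4$. If $s_g^j$ is compatible, then $\chi_{1j}=2$ by~\eqref{eq:leaf} and Lemma~\ref{lem:switch}(3). If it is not, then $\chi_{1j}\leq 0$ by Lemma~\ref{lem:switch}(1) and (2). Therefore $\nu_g=0$ is impossible, $\nu_g=1$ forces $\chi_{23}=2$, and $\nu_g=2$ forces $\chi_{23}=0$. This proves~\eqref{eq:odd}.

The colorings $s_1$ and $s_2$ differ by the switch of a $23$-cycle. By Lemma~\ref{lem:switch}, the right-hand side of~\eqref{eq:odd} holds for both or for neither. So $\nu_1$ and $\nu_2$ have the same parity.
\end{proof}

\subsection{A foam of degree $-3$}
For $t\in\Tait(D)$ let $[t]$ be the vector with entry $1$ at the six colorings in the class of $t$ and entry $0$ elsewhere. It has degree $-3$.

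\begin{lem}\label{lem:foam}
We have $[t]+[t']\in M(D)$ for all $t,t'\in\Tait(D)$.
\end{lem}

\begin{proof}
We use the foams traced out by four moves on webs: unzipping an edge, contracting a triangular face to a vertex, removing a digon face, and capping off a circle. By~\eqref{eq:omega} their degrees are $1$, $0$, $-1$ and $-2$. A Tait coloring of the initial web extends uniquely over each of the last three. It extends over an unzip, again uniquely, exactly when the edges to be spliced on one side have equal colors. Let $F$ be the foam traced out by the following moves.
\begin{enumerate}
\item Unzip $a_4a_0$.
\item Contract the triangles $a_1a_2a_3$ and $b_4b_0c_4$ to vertices $a$ and $b$.
\item Unzip $ab_1$. This creates an edge $b_3c_0$ and a digon on $b_2,c_1$. Remove the digon, which creates an edge $c_2d_1$.
\item Contract the triangle $c_2d_1d_2$.
\item Unzip $bc_0$. This creates digons on $d_4,d_0$ and on $b_3,c_3$. Remove both.
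\item A theta graph is left. Remove a digon and cap off the circle.
\end{enumerate}
There are three unzips, four digons and one cap, so $F$ has degree $-3$. A Tait coloring $t$ extends to $F$ if and only if
$$t(a_3a_4)=t(a_0a_1),\qquad t(a_3b_3)=t(c_0b_1),\qquad t(c_4d_4)=t(c_0d_0).$$
Both $t_0$ and $t_1$ satisfy these conditions. The two other classes satisfying the first condition arise by shifting the rows of the table one step to the left. The shift of $t_0$ fails the second condition, and the shift of $t_1$ fails the third.

When $t$ extends, $v_t(F)$ consists of one non-zero term. It has degree zero and lies in $S$, by Proposition~\ref{prop:reduce} and~\eqref{eq:bound}. So it equals $1$, and $v(F)=[t_0]+[t_1]$.

Call two classes \emph{related} if $[t]+[t']\in M(D)$. This is an equivalence relation. It is preserved by the symmetries of the dodecahedron, because these extend to the ball. So it divides the ten classes into parts of equal size. For each face, group the ten classes in five pairs according to the single edge of that face. The classes of $t_0$ and $t_1$ form such a pair for the inner face. By symmetry, the two classes of any pair, for any face, are related. The parts therefore have even size, which must be $2$ or $10$. On the outer face $t_0$ and $t_1$ have different single edges, so $t_0$ is related to a third class. Hence the size is $10$.
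\end{proof}

\section{The state space}\label{sec:state}

Let $L$ be the $R$-module of all vectors in $S^{\Tait(D)}$ that are equivariant under permutations of the colors (compare~\cite{KR2}). Represent each class by the coloring in which $a_0a_1$, $a_4a_0$, $a_0b_0$ have colors $1,2,3$, as they do in $t_0$ and $t_1$. Let $X_1,X_2,X_3$ act on $L$ by the operators $x_e$ of these three edges. Then $L$ is a free $S$-module on the ten vectors $[t]$, and $x_e[t]=X_{t(e)}[t]$ for every edge $e$ and every representative $t$.

By Lemma~\ref{lem:colorings}(2), the pairing~\eqref{eq:pairing} makes the ten summands orthogonal, and $(f[t],g[t])=\theta(fg)$ with $\theta$ as in~\eqref{eq:theta}. It is classical that $S$ is a free $R$-module of graded rank $1+2q^2+2q^4+q^6$, and that $\theta(fg)$ is a perfect pairing on it. Hence the pairing on $L$ is perfect.

Let $\varepsilon\colon S\to\bF[x]$ send every $X_i$ to $x$. Its kernel is $\mathfrak p=(X_1+X_3,\,X_2+X_3)$. Define
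$$\lambda\colon L\to\bF[x],\qquad \lambda\Big(\sum f_t[t]\Big)=\sum\varepsilon(f_t),$$
where the sums run over the ten representatives.

\begin{prop}\label{prop:kernel}
We have $M(D)=\Ker\lambda$. This module contains $v(F_\zeta)$ for every complete identification $\zeta$ of $D$, and $v(F)$ for every orientable pre-foam $F$ with boundary $D$.
\end{prop}

\begin{proof}
By~\eqref{eq:bound} the vector $v(F_\zeta)$ lies in $L$, and it is zero unless $\omega(\zeta)\leq 3$. If $\omega(\zeta)<3$, each non-zero entry has a factor $X_i+X_j$, so $\lambda(v(F_\zeta))=0$. If $\omega(\zeta)=3$, the three surfaces of each compatible coloring are discs. Then $v(F_\zeta)$ is the sum of $[t]$ over the compatible classes, and $\lambda(v(F_\zeta))=0$ by Proposition~\ref{prop:parity}.

The kernel of $\lambda$ is an $R$-module, and it is preserved by the $x_e$ because $\lambda(x_eu)=x\lambda(u)$. By Proposition~\ref{prop:reduce} it contains the vector of every orientable pre-foam. In particular it contains $M(D)$.

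Conversely, $M(D)$ is an $S$-module and contains all $[t]+[t_0]$ by Lemma~\ref{lem:foam}. From the table,
\begin{align*}
(x_{b_2c_2}+X_2)([t_0]+[t_1])&=(X_2+X_3)[t_0],\\
(x_{b_3c_3}+X_1)([t_0]+[t_1])&=(X_1+X_3)[t_0].
\end{align*}
So $M(D)$ contains
\begin{equation}\label{eq:kernel}
\mathfrak p\,[t_0]\ \oplus\ \bigoplus_{t\neq t_0}S\,([t]+[t_0])\ =\ \Ker\lambda.\qedhere
\end{equation}
\end{proof}

We write $\{j\}$ for the shift that raises degrees by $j$.

\begin{thm}\label{thm:main}
Let $I=(E_2+E_1^2,\,E_3+E_1^3)\subset R$. There is an isomorphism of graded $R$-modules
$$\brak{D}\cong P\oplus I\{-3\},$$
where $P$ is free of graded rank $9q^{-3}+20q^{-1}+20q+10q^3$. In particular $\brak{D}$ is neither free nor projective. The graded dimension of $\Jf(D)$ is
$$9q^{-3}+20q^{-1}+20q+9q^3,$$
so $\dim\Jf(D)=58$.
\end{thm}

\begin{proof}
The submodule $M(D)\subset L$ has full rank, so the pairing on it has no kernel and $\brak{D}=M(D)$. The map $\varepsilon$ sends $E_1,E_2,E_3$ to $x,x^2,x^3$. Hence $R\cap\mathfrak p=I$. Choose a homogeneous $R$-basis $1,g_1,\ldots,g_5$ of $S$. After adding powers of $E_1$ we may assume that all $g_h$ lie in $\mathfrak p$. Then
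$$\mathfrak p=I\oplus Rg_1\oplus\cdots\oplus Rg_5,$$
and~\eqref{eq:kernel} gives the decomposition. The ideal $I$ is not principal, so $\brak{D}$ has rank $60$ and needs $61$ generators. It is thus not free, and finitely generated graded projective $R$-modules are free.

Let $V=L/R_+L$. This space has graded dimension $10(q^{-3}+2q^{-1}+2q+q^3)$ and carries a non-degenerate $\bF$-valued pairing of degree zero. Let $N\subset V$ be the image of $M(D)$. By definition $\Jf(D)=N/(N\cap N^\perp)$. The map $\lambda$ identifies $V/N$ with $\bF[x]/(x)$, a line in degree $-3$. So $N^\perp$ is a line in degree $3$, and it lies in $N$ because $N$ contains everything in that degree. Therefore
\begin{equation}\label{eq:subquotient}
\Jf(D)=N/N^\perp,
\end{equation}
which has the stated graded dimension.
\end{proof}

\begin{cor}
The vector spaces $\Jf(D)$ and $\Js(D)$ are not isomorphic.
\end{cor}

\begin{proof}
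Kronheimer and Mrowka~\cite{KM2} proved that $\dim\Js(\Gamma)\geq|\Tait(\Gamma)|$ for every planar web $\Gamma$. So $\dim\Js(D)\geq 60$.
\end{proof}

\section{Disjoint unions}\label{sec:union}

We write $\Gamma\sqcup\Gamma'$ for two webs placed side by side. Let $D^*$ be a mirror copy of $D$, which is isotopic to $D$. The bent cylinder $C=D\times[0,1]$ is a foam with boundary $D\sqcup D^*$, and we use it to identify the Tait colorings of the two copies. The entry of $v(C)$ at $(t,t')$ is $\Delta$ if $t=t'$ and zero otherwise. By~\eqref{eq:pairing},
\begin{equation}\label{eq:cylinder}
(v(C),u\otimes u')=(u,u')\qquad\text{for }u,u'\in L.
\end{equation}

\begin{cor}
The map $\brak{D}\otimes_R\brak{D^*}\to\brak{D\sqcup D^*}$ given by disjoint union of foams is neither injective nor surjective.
\end{cor}

\begin{proof}
State spaces are torsion-free by definition. If $f,g$ are the two generators of $I$, then $f\otimes g+g\otimes f\in I\otimes_RI$ is non-zero modulo $R_+$ and is killed by $f$. So the map is not injective.

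Suppose that the class of $C$ is the image of $\sum_hu_h\otimes u'_h$. Then~\eqref{eq:cylinder} gives $u=\sum_h(u_h,u)\,u'_h$ for all $u\in\brak{D}$. This makes $\brak{D}$ projective, contrary to Theorem~\ref{thm:main}.
\end{proof}

For $\Jf$ the cylinder does split. This comes from a second parity statement.

Call a complete identification $\zeta$ of $D\sqcup D^*$ \emph{linked} if some block meets both copies. The surfaces of a compatible coloring are then connected and have two boundary circles. So they have $\chi\leq 0$, and the entries of $v(F_\zeta)$ are divisible by $\Delta$. Suppose also that $\omega(\zeta)=0$. Then all these surfaces are annuli, and $v(F_\zeta)=\Delta w$, where $w_{tt'}$ is $1$ if $(t,t')$ is compatible with $\zeta$ and $0$ otherwise. The matrix $w$ defines an $R$-linear endomorphism of $L$ by $(wu)_t=\sum_{t'}w_{tt'}u_{t'}$. It therefore acts on $V$, and its adjoint is the transposed matrix.

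\begin{lem}\label{lem:linked}
Let $\zeta$ be linked with $\omega(\zeta)=0$. Then $w$ preserves $N$ and $N^\perp$, and acts on the lines $V/N$ and $N^\perp$ by the same scalar.
\end{lem}

\begin{proof}
Let $G$ be a foam with boundary $D^*$. Gluing $F_\zeta$ to $G$ only adds collars to the bicolored surfaces. So it gives an orientable pre-foam with boundary $D$ and vector $w\,v(G)$. By Proposition~\ref{prop:kernel}, $w$ preserves $M(D)$, and hence $N$. It acts on $V/N$ by the scalar $\lambda(w[t'])$, for any $t'$. By equivariance this scalar is $\sum_tw_{tt'}$. Thus all column sums of $w$ have the same value in $\bF$. The same argument applies to the transpose. So all row sums have the same value, and $w$ preserves $N^\perp$ and acts on it by that value.

It remains to show that the two values agree. By symmetry it is enough to treat the case where the row sums equal $1$. Then every Tait coloring of $D$ is part of a compatible pair. By Lemma~\ref{lem:colorings}(3), no circuit contains two edges of $D$. So two half-edges of $D$ can be paired only if they belong to the same edge. Since $D$ has no multiple edges and no triangles, at most half the vertices of any block lie in $D$. The two copies have equally many vertices, so every block is divided evenly between them.

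It follows that there are no zippers and that a block of size four spans at most two edges. If there are $k$ such blocks, the left-hand side of~\eqref{eq:count} is at most $2k$, while the right-hand side is $3k$. So $k=0$ and all circuits have length two. This means that the blocks define an isomorphism of graphs $D\to D^*$. Then $w$ is a permutation matrix, and its column sums equal $1$.
\end{proof}

\begin{thm}
For every web $\Gamma$ we have $\Jf(D\sqcup\Gamma)\cong\Jf(D)\otimes\Jf(\Gamma)$. In particular, the disjoint union of $m$ dodecahedra has $60^m$ Tait colorings and $\dim\Jf=58^m$.
\end{thm}

\begin{proof}
Choose homogeneous $u_h,u'_h\in M(D)$, for $1\leq h\leq 58$, whose images are dual bases of $\Jf(D)$. We first show that $C$ equals $\sum_hu_h\otimes u'_h$ in $\Jf(D\sqcup D^*)$. Put
$$\tau(y)=\Big(v(C)+\sum_hu_h\otimes u'_h,\ y\Big).$$
By Proposition~\ref{prop:reduce} it is enough to prove that $\tau(y)\in R_+$ when $y=f\cdot v(F_\zeta)$ and $f$ is a monomial in the $x_e$.

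If $\zeta$ is not linked, then $y=u\otimes u'$ with $u,u'\in M(D)$, by Proposition~\ref{prop:kernel}. So $\tau(y)=(u,u')+\sum_h(u_h,u)(u'_h,u')$, which lies in $R_+$ by the choice of bases.

If $\zeta$ is linked, then $y=\Delta w$ for an equivariant matrix $w$ over $S$, and
$$\tau(y)=\sum_tw_{tt}+\sum_h(u_h,wu'_h).$$
This is a homogeneous element of $R$ of degree $\deg f-\omega(\zeta)$. If $y\neq 0$ then $\omega(\zeta)\leq 0$, so only the case $f=1$, $\omega(\zeta)=0$ remains. In that case the first sum is the trace of $w$ on $L$, and hence on $V$. By~\eqref{eq:subquotient} the second sum is its trace on $N/N^\perp$. Thus $\tau(y)$ is the sum of the scalars by which $w$ acts on $V/N$ and on $N^\perp$. These are equal by Lemma~\ref{lem:linked}, so $\tau(y)=0$.

Now let $F$ be a foam with boundary $D\sqcup\Gamma$. The collar of $D$ in $F$ is a copy of $C$ inside a ball. However we close up $F$ in the $3$-sphere, the part outside this ball is a foam with boundary $D\sqcup D^*$. So we can replace the collar by $\sum_hu_h\otimes u'_h$ without changing the class of $F$ in $\Jf(D\sqcup\Gamma)$. This writes $F$ as a combination of disjoint unions of a foam bounding $D$ and a foam bounding $\Gamma$. Hence $M(D)\otimes_RM(\Gamma)$ maps onto $\Jf(D\sqcup\Gamma)$. The pairing pulls back to the product of the two pairings, and dividing by its kernel modulo $R_+$ gives the isomorphism.
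\end{proof}

\begin{thebibliography}{9}

\bibitem{B1} D.~Boozer, \emph{Computer bounds for Kronheimer-Mrowka foam evaluation}, Exp. Math. \textbf{32} (2023).

\bibitem{B2} D.~Boozer, \emph{The combinatorial and gauge-theoretic foam evaluation functors are not the same}, preprint (2023).

\bibitem{Kh} M.~Khovanov, \emph{$sl(3)$ link homology}, Algebr. Geom. Topol. \textbf{4} (2004), 1045--1081.

\bibitem{KR1} M.~Khovanov and L.-H.~Robert, \emph{Foam evaluation and Kronheimer-Mrowka theories}, Adv. Math. \textbf{376} (2021), 107433.

\bibitem{KR2} M.~Khovanov and L.-H.~Robert, \emph{Conical $SL(3)$ foams}, J. Comb. Algebra \textbf{6} (2022).

\bibitem{KM1} P.~B.~Kronheimer and T.~S.~Mrowka, \emph{Tait colorings, and an instanton homology for webs and foams}, J. Eur. Math. Soc. \textbf{21} (2019), 55--119.

\bibitem{KM2} P.~B.~Kronheimer and T.~S.~Mrowka, \emph{A deformation of instanton homology for webs}, Geom. Topol. \textbf{23} (2019), 1491--1547.

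\bibitem{MV} M.~Mackaay and P.~Vaz, \emph{The foam and the matrix factorization $sl_3$ link homologies are equivalent}, Algebr. Geom. Topol. \textbf{8} (2008), 309--342.

\end{thebibliography}

\end{document}
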